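\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\IST}{\mathbf{IST}}
\newcommand{\ZFC}{\mathbf{ZFC}}
\newcommand{\ZFGC}{\mathbf{ZFGC}}
\newcommand{\st}{\mathrm{st}}
\newcommand{\Truth}{\mathtt{Truth}}
\newcommand{\dom}{\operatorname{dom}}
\newcommand{\res}{\mathbin{\upharpoonright}}
\newcommand{\ang}[1]{\langle #1\rangle}

\begin{document}

\title{The standard parts of models\\ of internal set theory}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A model of $\ZFC$, of any cardinality and not necessarily wellfounded,
is the standard part of a model of internal set theory $\IST$ if and
only if it carries a truth class and a global choice of ultrafilters
which together preserve Separation.
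\end{abstract}

\section*{Introduction}

Nelson's internal set theory $\IST$ \cite{N} adds to $\ZFC$ a predicate
of standardness and three schemata governing it. It proves no new
$\in$-sentences. Nevertheless it imposes conditions on the standard
universe. Call a model of $\ZFC$ \emph{extendible} if it is isomorphic
to the standard part of a model of $\IST$. Kanovei and Reeken showed
that the minimal transitive model is not extendible (see \cite{KR}).
We answer the following question in full generality:
\begin{itemize}
\item \emph{which models of $\ZFC$ are extendible?}
\end{itemize}

By a \emph{class} of a model $M$ we mean any subset of $M$; relations
and functions are coded by pairs. Adapting a term of \cite{KR}, call a
finite list of classes \emph{innocuous} if $M$, expanded by these
classes, satisfies Separation for all formulas of the expanded
language. Collection is not required.

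The closest earlier result is the main theorem of Kanovei and
Reeken~\cite{KR}. It asserts that a \emph{transitive} model $M$ is
extendible if and only if
\begin{itemize}
\item[(W)] $M$ has a wellordering $<$ such that
$\ang{M;\in,<}\models\ZFGC$ and the truth set of $\ang{M;\in,<}$ is
innocuous together with $<$.
\end{itemize}
Here $\ZFGC$ consists of $\ZFC$, with the schemata extended to formulas
containing $<$, and the statement that $<$ is a set-like wellordering
of the universe. The sufficiency of (W) is proved in \cite{KR} by an
iterated ultrapower. The proof of necessity given there has a gap,
described in Section~\ref{wo}.\footnote{The subject is pursued in
\cite{KR1,KR2} and \cite[Section 4.6]{KRb}. Our comparisons refer to
the text \cite{KR}, and we claim no priority for noticing the gap.}
We use neither half of that theorem.

Our criterion involves two notions. Numbers and formulas of the
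metatheory will be called \emph{genuine}, to distinguish them from
those of $M$. A \emph{truth class} for $M$ is a class $T$ such that
\[
\ang{\varphi,a}\in T\iff M\models\varphi[a]
\]
for every genuine $\in$-formula $\varphi$ and every assignment $a\in M$
to its free variables. Nothing is asked of the other formulas of $M$.
A \emph{selector} for $M$ is a map $\sigma$, defined on the Boolean
algebras of $M$ (with $0\ne1$), such that $\sigma(B)\in M$ and
$M\models$ ``$\sigma(B)$ is an ultrafilter of $B$''.

\begin{theorem}\label{main}
For every model $M$ of $\ZFC$ the following are equivalent.
\begin{enumerate}
\item[\rm(a)] $M$ is extendible.
\item[\rm(b)] $M$ has an elementary extension $N$ such that some set of
$N$ contains all elements of $M$, and Standardization holds in $N$ when
the elements of $M$ are declared standard.
\item[\rm(c)] $M$ has a truth class $T$ and a selector $\sigma$ such
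that the pair $T,\sigma$ is innocuous.
\end{enumerate}
Given $T,\sigma$ as in {\rm(c)}, a model of $\IST$ with standard part
$M$ is interpretable, with parameters, in $\ang{M;\in,T,\sigma}$.
\end{theorem}

If $M$ is an $\omega$-model, one can take for $T$ the ordinary truth set
$\Truth^M$ of $\ang{M;\in}$, since every truth class defines it.

Theorem~\ref{main} removes the assumption of transitivity. For
transitive models it also weakens the sufficient condition (W) in three
ways. The wellordering is replaced by a choice of ultrafilters,
Collection for the new predicate is dropped, and truth is needed only
for $\in$-formulas. By (b), Idealization imposes nothing on the
standard universe beyond what Transfer, Standardization and one set
containing all standard sets already impose.

The main work is in the sufficiency. An iterated class ultrapower does
not serve here. Its $n$th stage involves $n$ nested ultrafilter
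quantifiers, and (c) gives no means of evaluating these uniformly in
$n$. We build instead a chain of structures each of which is a set of
$M$. Reflection lets us carry the witnesses to Idealization from one
structure to the next.

\medskip\noindent
\emph{What does $\IST$ know about standard sets?} It knows that their
truth relation, together with a choice of one ultrafilter in each
Boolean algebra, is compatible with Separation. This accounts for all
the restrictions it places on them.

\medskip
Section~\ref{nonst} deduces that a countable model with nonstandard
integers is extendible exactly when it is recursively saturated.
Section~\ref{wo} compares (c) with (W). They agree for transitive
models which satisfy ``there is no inner model with a measurable
cardinal''. Relative to large cardinals, however, an extendible
transitive model can fail (W). So the selector in Theorem~\ref{main}
cannot in general be replaced by a wellordering.

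\section{Internal set theory}

The axioms of $\IST$ are those of $\ZFC$, for $\in$-formulas only, and
the following schemata. The superscripts $\st$ and $\mathrm{stfin}$
restrict a quantifier to standard sets and to standard finite sets.
\begin{description}
\item[Transfer:] $\exists x\,\varphi(x)\to\exists^{\st}x\,\varphi(x)$,
where $\varphi$ is an $\in$-formula whose parameters are standard.
\item[Idealization:]
$\forall^{\mathrm{stfin}}A\,\exists x\,\forall a\in A\,\varphi(a,x)
\leftrightarrow\exists x\,\forall^{\st}a\,\varphi(a,x)$,
where $\varphi$ is an $\in$-formula with any parameters.
\item[Standardization:]
$\forall^{\st}X\,\exists^{\st}Y\,\forall^{\st}x\,
(x\in Y\leftrightarrow x\in X\wedge\Phi(x))$,
where $\Phi$ may contain $\st$ and any parameters.
\end{description}

We often use two properties of an innocuous expansion of $M$. A
definable class of bounded rank is a set of $M$. Consequently,
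induction on the integers of $M$ holds for definable properties.

A formula is $\Sigma_k$ if it is logically equivalent to a prenex
formula with $k$ alternating, possibly empty, blocks of quantifiers,
the first existential, and a quantifier-free matrix. Negations of such
formulas are $\Pi_k$. An embedding is \emph{$k$-elementary} if it
preserves $\Sigma_k$ and $\Pi_k$ formulas; for inclusions we write
$\prec_k$. We allow $k=\infty$, meaning all formulas, and put
$\infty+1=\infty$.

\section{The necessity}

Transfer, and Idealization for the formula $a\in x$, show that (a)
implies (b).

Assume (b), and let $D\in N$ contain all elements of $M$. By
Standardization, any classes of $M$ definable with parameters in
$\ang{N;\in,M}$ form an innocuous list. So it suffices to define a
selector and a truth class in this structure.

\emph{The selector.} By Choice in $N$, there is a function $s\in N$
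assigning an ultrafilter to each Boolean algebra in $D$. For a Boolean
algebra $B$ of $M$, Standardization gives a unique $\sigma(B)\in M$
whose elements in $M$ are the $b\in M$ with $N\models b\in s(B)$. The
axioms of an ultrafilter are universal statements about the Boolean
operations, and $M\prec N$. Hence $\sigma(B)$ is an ultrafilter of $B$
in $M$.

\emph{The truth class.} This is Kanovei's truth definition \cite{K}; we
recall it to show that (b) is enough. Let $\varphi$ be a formula of
$M$. Call $t\in N$ \emph{adequate} for $\varphi$ if the class
$\{x\in M:N\models x\in t\}$ obeys Tarski's clauses in $M$ for all
subformulas of $\varphi$ and all assignments in $M$. Let $T$ consist of
the pairs $\ang{\varphi,a}\in M$ which belong to some $t$ adequate
for~$\varphi$.

Suppose that $\varphi$ is genuine. By induction on its subformulas,
every adequate $t$ agrees on them with satisfaction in $M$. An adequate
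$t$ exists: since $M\prec N$, we may take the set, formed in $N$, of all
$\ang{\psi,a}\in D$ such that $\psi$ is one of the finitely many
subformulas of $\varphi$ and $\psi[a]$ holds. Thus $T$ is a truth class,
and (c) follows.

\section{The sufficiency}

Fix $M,T,\sigma$ as in (c). In this section $V_\beta$ is computed in
$M$, and ``definable'' means definable with parameters in
$\ang{M;\in,T,\sigma}$.

\subsection{The levels}

We first choose the ranks along which the construction will proceed.
The distinction between Cases 2 and 3 below has a counterpart in
\cite{KR}.

\begin{lemma}\label{levels}
There are a definable closed unbounded class $C$ of limit ordinals of
$M$ and a definable nondecreasing function
$k:C\to(\omega^M\setminus\{0\})\cup\{\infty\}$ such that
\begin{enumerate}
\item[\rm(i)] $M\models V_\beta\prec_{k(\beta)+2}V_\gamma$ whenever
$\beta<\gamma$ are in $C$;
\item[\rm(ii)] for each genuine $n$, all sufficiently large
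$\beta\in C$ satisfy $k(\beta)\ge n$ and $V_\beta\prec_n M$;
\item[\rm(iii)] if $C$ has a limit point in $M$, then $k$ is constant.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\chi_n(\beta)$ be the usual formula, written with a partial truth
definition, which says that $\beta$ is a limit ordinal and
$V_\beta\prec_nV$. The map $n\mapsto\chi_n$ is recursive, so $\chi_n$
makes sense in $M$ for all $n\in\omega^M$. Let $C_n$ be the class of
ordinals which satisfy $\chi_n$ according to $T$.

Call $m\in\omega^M$ \emph{good} if $C_m$ is a closed unbounded class of
limit ordinals, $C_m\subseteq C_n$ for all $n\le m$, and
$M\models V_\beta\prec_mV_\gamma$ for all $\beta<\gamma$ in $C_m$. This
is a definable property. By the reflection theorem every genuine $m$
is good.

\emph{Case 1: $M$ is not an $\omega$-model.} By overspill, some good $m$
is not genuine. Take $C=C_m$ and $k\equiv m-2$.

\emph{Case 2: $M$ is an $\omega$-model and $C_\infty=\bigcap_nC_n$ is
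unbounded.} Take $C=C_\infty$ and $k\equiv\infty$.

\emph{Case 3: $M$ is an $\omega$-model and $C_\infty$ is bounded.} Pick
$\beta_0\in C_3$ above all elements of $C_\infty$, and let $\beta_{n+1}$
be the least element of $C_{n+4}$ above $\beta_n$. This sequence is
definable by means of its finite initial segments. If it were bounded,
it would be a set of $M$, and its supremum would lie in $C_\infty$.
Hence it is unbounded. Take $C=\{\beta_n:n\in\omega\}$ and
$k(\beta_n)=n+1$.
\end{proof}

\subsection{One step}

The next lemma is a theorem of $\ZFC$, and will be applied inside $M$.
It is a variant of the model-theoretic construction of heirs
(cf.\ \cite{LP}).

Let $e:B\to J$ be an embedding of structures for the language
$\{\in\}$. A formula $\varphi(v,x)$ with parameters in $J$ is
\emph{concurrent} if for each finite $A\subseteq B$ there is $x\in J$
such that $J\models\varphi(e(a),x)$ for all $a\in A$. For a map $f$ on
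$J$, let $\varphi^f$ be the result of applying $f$ to the parameters.

\begin{lemma}\label{step}
Let $1\le k\le\infty$, let $B\prec_{k+2}B'$, and let $e:B\to J$ be
$(k+1)$-elementary. There are a structure $J'$, an elementary embedding
$e':B'\to J'$ and a $k$-elementary embedding $f:J\to J'$, with
$f\circ e=e'\res B$, such that for every concurrent $\Sigma_k$ formula
$\varphi$ some $c\in J'$ satisfies
\[
J'\models\varphi^f(e'(a),c)\quad\text{for all }a\in B'.
\]
\end{lemma}

\begin{proof}
Take disjoint sets of constants for the elements of $B'$ and of $J$,
and a further constant $c_\varphi$ for each concurrent $\Sigma_k$
formula $\varphi$. Let $\Theta$ consist of
\begin{enumerate}
\item[(1)] the elementary diagram of $B'$;
\item[(2)] the $\Sigma_k$ and $\Pi_k$ sentences, with parameters in $J$,
true in $J$;
\item[(3)] the equations identifying $b$ with $e(b)$, for $b\in B$;
\item[(4)] the sentences $\varphi(a,c_\varphi)$, for $a\in B'$.
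\end{enumerate}
Any model of $\Theta$ is as required.

Consider a finite part of $\Theta$. Its axioms of type (4) involve
formulas $\varphi_1,\dots,\varphi_r$ and elements
$a_1,\dots,a_m\in B'$. Replace the constants from $J$ occurring in it
by variables $\bar y$. Let $\theta(\bar y,\bar b)$ be the conjunction of
its axioms of types (2) and (3), where $\bar b$ lists the constants
from $B$ in these axioms. Put
\[
\Psi(\bar v,\bar b):=\exists\bar y\,\exists x_1\dots\exists x_r
\Bigl(\theta(\bar y,\bar b)\wedge
\bigwedge_{i\le r}\bigwedge_{j\le m}\varphi_i(v_j,x_i,\bar y)\Bigr).
\]
This formula is $\Sigma_{k+1}$. For every $\bar v\in B^m$, concurrence
gives $J\models\Psi(e(\bar v),e(\bar b))$, and therefore
$B\models\Psi(\bar v,\bar b)$. So the $\Pi_{k+2}$ sentence
$\forall\bar v\,\Psi(\bar v,\bar b)$ holds in $B$, hence in $B'$. The
witnesses to $\Psi(a_1,\dots,a_m,\bar b)$ expand $B'$ to a model of the
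given finite part. Thus $\Theta$ is consistent.
\end{proof}

A selector singles out one solution $J',e',f$. Add Henkin constants and
their axioms to $\Theta$ in $\omega$ rounds, indexing each constant by
the formula it witnesses. The resulting theory is consistent. Apply
$\sigma$ to its Lindenbaum algebra of sentences, and take the term model
of the completion so obtained. No other choice is made. We call this
the \emph{canonical} solution. If $\kappa$ is regular and uncountable
and the data lie in $H_\kappa$, so do the Lindenbaum algebra and the
canonical solution.

\subsection{The chain}

By recursion along $C$ we define structures $I_\beta\in M$, and
embeddings $e_\beta:V_\beta\to I_\beta$ and
$f_{\beta\gamma}:I_\beta\to I_\gamma$ in $M$ for $\beta\le\gamma$. In the
sense of $M$ they will satisfy:
\begin{itemize}
\item the maps $f_{\beta\gamma}$ commute, and
$f_{\beta\gamma}\circ e_\beta=e_\gamma\res V_\beta$;
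\item $f_{\beta\gamma}$ is $k(\beta)$-elementary and $e_\beta$ is
$(k(\beta)+1)$-elementary.
\end{itemize}

For $\beta=\min C$ let $I_\beta=V_\beta$, with the identity embedding.
If $\gamma$ is the successor of $\beta$ in $C$, let
$I_\gamma,e_\gamma,f_{\beta\gamma}$ be the canonical solution for
$B=V_\beta$, $B'=V_\gamma$, $e=e_\beta$ and $k=k(\beta)$.
Lemma~\ref{step} applies by Lemma~\ref{levels}(i).

At a limit point $\gamma$ of $C$ take the direct limit. In this case $k$
is constant, and the maps $f_{\beta\gamma}$ are $k$-elementary by the
elementary chain argument. A $\Sigma_{k+1}$ sentence with parameters in
$V_\gamma$ therefore holds in $I_\gamma$ if and only if it holds in all
sufficiently late $I_\beta$, $\beta<\gamma$. By induction this is
equivalent to its truth in all sufficiently late $V_\beta$, and by
Lemma~\ref{levels}(i) to its truth in $V_\gamma$. So $e_\gamma$ is
$(k+1)$-elementary.

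This recursion needs no Collection for $T$ or $\sigma$. Given
$\delta\in C$, put $\kappa=|V_\delta|^+$. By induction, all stages up to
$\delta$ lie in $H_\kappa$. They are computed from
\[
C\cap(\delta+1),\qquad k\res(C\cap(\delta+1)),\qquad
\sigma\res H_\kappa,
\]
which are sets of $M$ by innocuousness. So up to $\delta$ we have an
ordinary $\ZFC$ recursion in $M$ with set parameters. The results for
different $\delta$ agree, and the whole system is definable.

\begin{lemma}\label{persist}
Let $\beta\le\gamma$ be in $C$, and let $\psi(v)$ be a
$\Sigma_{k(\beta)}$ formula with parameters in $I_\beta$. If
$I_\beta\models\psi(e_\beta(a))$ for all $a\in V_\beta$, then
$I_\gamma\models\psi^{f_{\beta\gamma}}(e_\gamma(a))$ for all
$a\in V_\gamma$.
\end{lemma}

\begin{proof}
Use induction on $\gamma$ in $M$. At a successor step, the current image
of $\psi$, viewed as a formula in $v$ and a dummy variable $x$, is
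concurrent. As $k$ is nondecreasing, Lemma~\ref{step} applies to it. At
a limit step, each $a\in V_\gamma$ belongs to an earlier level, and the
embeddings from stage $\beta$ on are $k(\beta)$-elementary.
\end{proof}

\subsection{The model}

Let $I$ be the direct limit of the whole system, formed outside $M$,
and let $e:M\to I$ be induced by the maps $e_\beta$. Declare the
elements in the range of $e$ standard. Elements of $I$ are represented
by pairs $\ang{\beta,x}$ with $x\in I_\beta$. Equality, membership,
standardness and the graph of $e$ are definable in terms of these
pairs. Thus $\ang{I;\in,\st}$ is interpreted in
$\ang{M;\in,T,\sigma}$. The following finishes the proof of
Theorem~\ref{main}.

\begin{proposition}
$\ang{I;\in,\st}$ is a model of $\IST$.
\end{proposition}

\begin{proof}
For genuine formulas, satisfaction in $I_\beta$ as computed in $M$ is
actual satisfaction. Let $n$ be genuine. If $k(\beta)\ge n$, the map
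$I_\beta\to I$ is $n$-elementary by the elementary chain argument, and
$e_\beta$ is $n$-elementary as well. By Lemma~\ref{levels}(ii) it
follows that $e$ is $n$-elementary. So $e$ is elementary, which gives
$\ZFC$ and \emph{Transfer}.

\emph{Standardization.} For any $\st$-$\in$-formula $\Phi$ with
parameters in $I$, the class $\{a\in M:I\models\Phi(e(a))\}$ is
definable. Its intersection with any $X\in M$ is therefore a set
$Y\in M$. Then $e(Y)$ is the set required for $e(X)$ and $\Phi$.

\emph{Idealization, from left to right.} Assume the left-hand side for
a formula $\varphi(v,x)$. Choose $\beta\in C$ so large that the
parameters of $\varphi$ come from $I_\beta$, and that both $\varphi$ and
$\exists x\,\forall v\in w\,\varphi(v,x)$ are $\Sigma_n$ for some
genuine $n\le k(\beta)$.

Let $A\subseteq V_\beta$ be finite in the sense of $M$. Then
$A\in V_\beta$, and $e(A)$ is standard and finite in $I$. Hence
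$I_\beta\models\exists x\,\forall v\in e_\beta(A)\,\varphi(v,x)$. This
shows that $\varphi$ is concurrent in the sense of $M$. At the next
$\gamma\in C$ we obtain $c\in I_\gamma$ with
\[
I_\gamma\models\varphi^{f_{\beta\gamma}}(e_\gamma(a),c)
\quad\text{for all }a\in V_\gamma.
\]
By Lemma~\ref{persist} this persists at all later stages. So the image
$x$ of $c$ in $I$ satisfies $\varphi(e(a),x)$ for all $a\in M$.

\emph{Idealization, from right to left.} It suffices to see that, for
$A$ finite in $M$, every element of $e(A)$ is standard. This is a
definable property of $A$, so we may use induction on $|A|$ in $M$. The
induction step follows from $e(A\cup\{a\})=e(A)\cup\{e(a)\}$.
\end{proof}

\section{Models with nonstandard integers}\label{nonst}

\begin{corollary}
Let $M\models\ZFC$ not be an $\omega$-model. If $M$ is extendible, it is
recursively saturated. For countable $M$ the converse holds.
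\end{corollary}

\begin{proof}
If $M$ is extendible, Case 1 of Lemma~\ref{levels} shows that
$V_\beta\prec M$ for unboundedly many $\beta$. A recursive type of $M$
with parameters in such a $V_\beta$ is finitely satisfiable in
$V_\beta$. By overspill for the satisfaction relation of $V_\beta$,
which is a set of $M$, the type is realized.

Conversely, (c) asks for an expansion of $M$ to a model of a certain
recursive theory. This theory is consistent with the elementary
diagram of $M$. Indeed, by reflection any finite part of their union
holds in some $V_\beta$, with $\beta>\omega$ limit, expanded by its
satisfaction relation and by a selector chosen in $M$. Countable
recursively saturated models have expansions to all recursive theories
consistent with their elementary diagrams \cite{BS}.
\end{proof}

\section{The wellordering}\label{wo}

Condition (W) implies (c): select the $<$-least ultrafilter. To derive
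(W) from extendibility, \cite{KR} takes an arbitrary internal
wellordering of a set containing all standard sets, and uses it to pick
least standard objects. But an internal wellordering may begin with
$n,n-1,\dots,0$ for a nonstandard $n$, and then it has no least standard
integer. We show that the conclusion survives in the absence of large
cardinals, and can fail in their presence.

\subsection{When a wellordering can be recovered}

Consider the statement
\begin{itemize}
\item[$(*)$] there is a set $z$ such that every $\omega$-sequence of
ordinals is ordinal definable from $z$.
\end{itemize}
If there is no inner model with a measurable cardinal, the covering
theorem of Dodd and Jensen \cite{DJ} puts every countable set of
ordinals inside an ordinal definable set of ordinals of size at most
$\aleph_1$. Then $(*)$ holds, with $z$ a wellordering of
${}^\omega\omega_2$.

\begin{proposition}\label{recover}
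Every extendible transitive model of $\ZFC+(*)$ satisfies {\rm(W)}.
\end{proposition}

The proof rests on the familiar fact that an ultrafilter on a tree
points either to a vertex or to an end.

\begin{lemma}[$\ZFC$]\label{trees}
Let $z$ witness $(*)$. Let $\kappa=|V_\kappa|$ have cofinality $\omega$,
and let $s$ assign to every nonempty $Y\subseteq V_{\kappa+1}$ an
ultrafilter on $Y$. Then $V_\kappa$ has a wellordering which is ordinal
definable from $z,s$.
\end{lemma}

\begin{proof}
Write OD for ``ordinal definable from $z,s$''. Minima of OD objects
refer to their canonical wellordering. Let $X\subseteq V_{\kappa+1}$ be
the set of bijections $\kappa\to V_\kappa$. We find an OD element
of~$X$.

For $u\in{}^\omega\kappa$ and $x\in X$ put $h_u(x)=\bigcup_nx(u(n))$.
Each $h_u$ is OD. Every $y\in X$ is a countable union of elements of
$V_\kappa$, so for all $x,y\in X$ there is $u$ with $h_u(x)=y$. Let
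$d(x,y)$ be the position of the least such $u$ in the wellordering
of~OD.

Call an OD acyclic graph on $X$ \emph{rooted} if some OD set meets each
component exactly once. We define an increasing OD sequence of rooted
graphs $F_\eta$, letting $R_\eta$ be the least OD set of roots for
$F_\eta$. The graph $F_0$ has no edges.

\emph{Successor step.} Suppose $x\ne y$ are in $R_\eta$. As
$\ang{V_\kappa;\in}$ is rigid, there are $\alpha,\beta<\kappa$ for which
$x(\alpha)\in x(\beta)$ and $y(\alpha)\in y(\beta)$ have different truth
values. Let $A$ be the set of roots agreeing with $x$ on this question.
Fix $u$ with $h_u(x)=y$. Join $v$ to $h_u(v)$ whenever $v\in A$ and
$h_u(v)\in R_\eta\setminus A$, and delete these $v$ from the roots. The
new edges form disjoint stars on $R_\eta$, so we obtain a rooted proper
extension of $F_\eta$. Let $F_{\eta+1}$ be the least such extension.

\emph{Limit step.} The graph $F_\eta=\bigcup_{\zeta<\eta}F_\zeta$ is OD
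and acyclic. Label each edge by the stage at which it appeared. We give
a uniform rule for choosing a vertex in each component $Y$. Removing an
edge splits $Y$ in two; direct the edge towards the part which is in
$s(Y)$. Each vertex has at most one outgoing edge. Hence at most one
vertex has none, and if there is such a vertex we choose it.

Otherwise each $v\in Y$ starts an infinite directed ray
$v=v_0,v_1,\dots$, and any two of these rays merge. Suppose that each
ray carries finitely many labels. Let $\zeta<\eta$ be the largest label
occurring infinitely often on one, hence on every, ray. All the rays
end in the same component of $F_\zeta$. Choose its root in $R_\zeta$.

In the remaining case let $c(v)$ be the sequence whose $n$th term
consists of the label of $\{v_n,v_{n+1}\}$ and the ordinal
$d(v_{n+1},v_n)$. It is OD by $(*)$, and is not eventually periodic.
Suppose $c(v)=c(w)$, where $v,w\in Y$, and take $m,n$ with $v_m=w_n$.
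The $m$th and $n$th shifts of $c(v)$ coincide, so $m=n$. Following the
codes $d$ backwards gives $v=w$. Thus $c$ is injective on $Y$, and we
choose the $v$ with least $c(v)$. So $F_\eta$ is rooted.

The sequence increases strictly, so it stops at a connected graph. Its
unique root is OD.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{recover}]
Let $\sigma$ be innocuous together with $T=\Truth^M$. Order $M$ by rank,
and within rank $\alpha$ by the least wellordering that
Lemma~\ref{trees} gives for the least suitable $\kappa>\alpha$, with $s$
obtained from $\sigma$. This defines a set-like wellordering $\lhd$ in
$\ang{M;\in,\sigma}$.

With $\lhd$ available we can follow the plan of \cite{KR}. Consider the
class forcing whose conditions are the wellorderings in $M$ of the
levels $V_\alpha^M$, ordered by end-extension. Start with
$w_0=\varnothing$ and take unions at limits. If $\xi=\zeta+n$, with
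$\zeta$ zero or limit and $n$ finite, let $w_{\xi+1}$ be the
$\lhd$-least proper extension of $w_\xi$ which lies in every open dense
class that is $\Sigma_n$ over $M$ with parameters in the field of
$w_\xi$. It exists because these classes form a uniformly definable
family indexed by a set, and the forcing is closed under unions of
chains in $M$.

The recursion is definable in $\ang{M;\in,T,\sigma}$, so its bounded
initial segments belong to $M$. Continue until the fields exhaust $M$.
The union $<$ meets all open dense classes definable over $M$. By
Felgner's theorem \cite{F}, $\ang{M;\in,<}\models\ZFGC$. A sentence is
true in this structure exactly when some $w_\xi$ forces it, and the
$\in$-formula expressing this forcing relation depends recursively on
the sentence. So both $<$ and the truth set of $\ang{M;\in,<}$ are
definable from $T,\sigma$. This gives (W).
\end{proof}

\subsection{When it cannot}

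\begin{proposition}\label{counter}
If $\ZFC$ is consistent with an inaccessible limit of measurable
cardinals, then it is consistent with the existence of an extendible
transitive model which has no innocuous wellordering.
\end{proposition}

\begin{proof}
Let $\theta$ be an inaccessible limit of measurables. For $i<\theta$
choose measurable $\kappa_i<\theta$ with $\kappa_i>\sup_{j<i}\kappa_j$,
and nonprincipal $\kappa_i$-complete ultrafilters $U_i$ on $\kappa_i$.

\emph{The forcing.} We use a Prikry-type product $P$ of a kind studied
by Magidor \cite{Mag} and Fuchs \cite{Fu}. A condition $(s,A)$ consists
of a finite partial function $s$ on $\theta$ with $s(i)<\kappa_i$, its
\emph{stem}, and sets $A_i\in U_i$ for $i\notin\dom s$. An extension may
enlarge the stem, taking the new values from the $A_i$, and may shrink
the remaining sets. It is \emph{direct} if the stem is unchanged. The
generic object is a function $g\in\prod_i\kappa_i$, and the generic
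filter consists of the conditions with $s\subseteq g$ and $g(i)\in A_i$
off $\dom s$. A finite modification of $g$ is again generic and gives
the same extension.

We recall why, in each tail $P_{\ge\alpha}$, a direct extension suffices
to decide a given sentence, or to bound below $\theta$ a given name for
an ordinal less than $\theta$. Call a stem \emph{good} if some condition
with that stem does so, and \emph{bad} otherwise. Conditions with equal
stems have a common direct extension, so we must show that all stems
are good.

If $t\cup\{\ang{i,\nu}\}$ is good for $U_i$-almost all $\nu$, then $t$ is
good. Indeed, on a set in $U_i$ the witnessing conditions agree below
$i$, and agree in their decision; above $i$ we intersect their sets,
and in the case of bounds we take the supremum. Now suppose $s$ is bad.
For $i\notin\dom s$ let $A_i$ consist of those $\nu$ for which
$t\cup\{\ang{i,\nu}\}$ is bad for every bad $t\supseteq s$ with
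$\dom t\setminus\dom s\subseteq i$. There are fewer than $\kappa_i$ such
$t$, so $A_i\in U_i$. Adding coordinates in increasing order, we see
that all extensions of $(s,A)$ have bad stems, which is absurd.

Direct extension in $P_{\ge\alpha}$ is $\kappa_\alpha$-closed, and
$|P_{<\alpha}|<\kappa_\alpha$. Considering $P_{<\alpha}$-names in the
extension by the tail, we conclude that in $V[g]$ every bounded subset
of $\kappa_\alpha$ lies in $V[g\res\alpha]$, and every function from an
ordinal below $\kappa_\alpha$ into $\theta$ is bounded. So $\theta$
remains inaccessible, and no subset of $\omega_1$ is added.

\emph{The model and its selector.} Using a descending sequence of direct
extensions, choose in $V$ increasing ordinals $\lambda_\xi<\theta$,
$\xi<\omega_1$, with $\lambda_{\xi+1}>\kappa_{\lambda_\xi+\omega}$, and a
condition forcing that each interval $(\lambda_\xi,\lambda_{\xi+1})$
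contains some $\beta$ with $V_\beta\prec V_\theta$ in the extension.
Take $g$ below this condition. Put $\lambda=\sup_\xi\lambda_\xi$ and
$M=V_\lambda^{V[g]}$. Then $M\models\ZFC$.

Let $E_\xi=[\lambda_\xi,\lambda_\xi+\omega)$ and $E=\bigcup_\xi E_\xi$.
Fix in $V$ an ultrafilter $U$ on the finite subsets of $E$ which
contains $\{a:i\in a\}$ for each $i\in E$. Since $|E|=\aleph_1$, it is
still an ultrafilter in $V[g]$. For finite $a\subseteq E$ let $g^a$ be
$g$ with its values on $a$ replaced by $0$. Let $\dot\rho$ name a
selector for the $V_\lambda$ of the extension, and write $\rho_a$ for
its value at $g^a$. In $V[g]$ define
\[
\sigma(B)=\{b\in B:\{a:b\in\rho_a(B)\}\in U\}.
\]
This is a selector for $M$. \emph{It is unchanged when $g$ is modified at
finitely many points of $E$}, because $g^a$ is then unchanged for
$U$-almost all $a$. The pair $\Truth^M,\sigma$ is innocuous, since $M$
contains all subsets in $V[g]$ of its elements.

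\emph{The universe.} Force over $V[g]$ with the poset $Q$ which adds a
Cohen real and then a surjection $h:\omega_1\to M$ by countable
conditions. We use countable nice names for the second step. Then $Q$
is definable from $\lambda$, and $Q\subseteq M$ because $\lambda$ has
cofinality $\omega_1$. We need the following case of the Key Lemma of
Hamkins \cite{H}: Cohen forcing followed by countably closed forcing
adds no new $\omega_1$-sequence of ground model sets all of whose proper
initial segments are in the ground model.

Let $Z\subseteq\omega_1$ code the pullbacks of $\in$ and of the graph of
$\sigma$ under $h$. Then $M,\sigma\in L[Z]$. Innocuousness is absolute,
so $M$ is extendible in $L[Z]$ by Theorem~\ref{main}.

Suppose that ${<}\in L[Z]$ is an innocuous wellordering of $M$. Let
$O_\xi\in M$ be the set of finite modifications of $g\res E_\xi$ in
$\prod_{i\in E_\xi}\kappa_i$, and let $y_\xi$ be its $<$-least element.
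The bounded restrictions of $<$ lie in $M$. Hence the proper initial
segments of $y=\ang{y_\xi:\xi<\omega_1}$ lie in $V[g]$, and so
$y\in V[g]$.

Now $<$ is definable from $Z$ and an ordinal, and $Z$ from $h$ and
$\sigma$. Some $q\in Q$ forces that these definitions produce the
sequence $y$. Thus each $y_\xi$ is definable in $V[g]$ from $\sigma$,
$q$, $O_\xi$ and ordinals. As $q\in M$ is coded by a bounded subset of
$\lambda$, we may fix $\xi$ with $q\in V[g\res\lambda_\xi]$. None of
these parameters, nor $V[g]$, changes when $g$ is altered at a point of
$E_\xi$. So $y_\xi$ has a $P$-name $\dot y$ whose value is unaffected by
such alterations.

There are a finite set $a$ and a condition $(s,A)$ in the generic filter
forcing $\dot y(i)=\dot g(i)$ for all $i\in E_\xi\setminus a$. Take
$i\in E_\xi\setminus(a\cup\dom s)$, and obtain $g'$ from $g$ by replacing
$g(i)$ with another element of $A_i$. The filter of $g'$ also contains
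$(s,A)$. Hence $g'(i)=y_\xi(i)=g(i)$, a contradiction.
\end{proof}

The model of Proposition~\ref{counter} is uncountable. We do not know
whether every countable extendible transitive model satisfies (W).

\end{document}
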